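\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}

\begin{document}
\title{\bf On the determinant criterion for\\ co-Hopfian nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short elementary proof of Belegradek's characterization of
co-Hopfian finitely generated torsion free nilpotent groups. The proof
computes no index or volume; it only bounds denominators.
\end{abstract}

\section{Introduction}

A group is {\it co-Hopfian} when all of its injective endomorphisms are
onto. The familiar infinite nilpotent groups, such as $\Z^n$ and the
integral Heisenberg group, do not have this property. Building on an
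example of G.~C.~Smith~\cite{Smi}, I.~Belegradek~\cite{Bel} found many
that do, by means of a criterion involving determinants. Later
Y.~Cornulier~\cite{Cor} and K.~Dekimpe and J.~Der\'e~\cite{DD} described
the property in terms of gradings of Lie algebras, and showed that among
finitely generated torsion free nilpotent groups it is a
commensurability invariant.

As in~\cite{Bel}, the term {\it $\mathcal F$-group} stands for a finitely
generated torsion free nilpotent group. The theory of
A.~I.~Mal'cev~\cite{Mal} attaches to an $\mathcal F$-group $G$ a
finite-dimensional nilpotent Lie algebra $L(G)$ over $\Q$, and an
injection $\log\colon G\to L(G)$ whose image spans $L(G)$. One may
construct it by realizing $G$ as a cocompact lattice in a
simply-connected nilpotent Lie group $N_G$, or as a group of
unitriangular integer matrices~\cite[Chapter 6]{Seg}. In either case
$L(G)$ is the rational span of the logarithms of the elements of $G$,
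and the two constructions are canonically isomorphic. The criterion reads
as follows.

\begin{thm}[Belegradek~\cite{Bel}]\label{main}
For an $\mathcal F$-group $G$ the following are equivalent:

\noindent {\rm (1)} $G$ is co-Hopfian;

\noindent {\rm (2)} every automorphism $\Phi$ of the Lie algebra $L(G)$
with $\Phi(\log G)\subseteq\log G$ has determinant $\pm1$.
\end{thm}

The idea of the new proof is to iterate backwards. If an endomorphism
$\phi$ of $G$ has determinant $\pm 1$, then the matrix groups
$G\subseteq\phi^{-1}(G)\subseteq\phi^{-2}(G)\subseteq\cdots$
have a common denominator. This forces the chain to stop, and so $\phi$
is onto.

Section~\ref{earlier} compares this argument with the earlier ones.
Section~\ref{proofs} contains the whole proof of Theorem~\ref{main} and
can be read on its own. In Section~\ref{nilmanifolds} we restate the
argument for lattices in Lie groups.

\section{Earlier proofs}\label{earlier}

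Let $\phi$ be an injective endomorphism of $G$, and $\Phi$ the induced
automorphism of $L(G)$. Each of the three proofs of Theorem~\ref{main}
known to us passes through the formula
\begin{equation}\label{index}
|G:\phi(G)|=|\det\Phi|.
\end{equation}

The original proof~\cite[Section 4]{Bel}, also followed
in~\cite[Section 1]{DD}, relies on the theorem that $G$ has finite index
in a group whose logarithm is an additive lattice. One takes the smallest
such group $G^{\rm lat}$, shows that $\phi$ extends to it, and shows that
the index of the image is unchanged.

A second proof is by induction on the nilpotency class; see
Yu.~Bahturin and A.~Olshanskii~\cite{BO}. It needs the facts that the
center $Z$ of $G$ is preserved by $\phi$, that $G/Z$ is again an
$\mathcal F$-group, and that $Z$ and $G/Z$ correspond to the center of
$L(G)$ and to the quotient by it. Both sides of~(\ref{index}) are then
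factored accordingly. Invariant series also underlie the related
surjectivity criteria of H.~Durham~\cite{Dur} and the Cayley--Hamilton
argument of W.~A.~Moens~\cite[Section 2.2]{Moe}.

The third proof, which is folklore, compares the covolumes of $G$ and
$\phi(G)$ in $N_G$. It is quick to state, but it draws on the real Lie
group $N_G$, the compactness of $N_G/G$, the effect of an automorphism on
Haar measure, and the relation between covolume and index.

The proof below dispenses with all of these tools, and
with~(\ref{index}) itself, which it does not recover. Its background is
the matrix construction of $L(G)$ and the correspondence between $\phi$
and $\Phi$, the latter being common to all the proofs. Beyond that it
needs only matrix multiplication and the fact that subgroups of $\Z^n$
are free of finite rank.

The ingredients are classical. Reading the determinant on an invariant
additive lattice is the idea of~\cite{Bel}; we simply take the additive
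span of $\log G$ in place of $\log G^{\rm lat}$. Lemma~\ref{fg} is the
textbook argument that integer unitriangular groups are polycyclic, and
the union of the groups $\phi^{-k}(G)$ is familiar from ascending HNN
extensions. What we add is the observation that these suffice. Some
argument is needed here, because the additive span of $\log G$ does not
determine $G$.

\begin{ex}
Write $(a,b,c)$ for the $3\times 3$ unitriangular matrix with
superdiagonal $a,b$ and corner $c$. Its logarithm has entries
$a$, $b$, $c-ab/2$. The group given by $a,b,c\in\Z$ has index two in the
group given by $a,b,2c\in\Z$, yet for both groups the logarithms generate
the additive group $\Z\oplus\Z\oplus\frac12\Z$.
\end{ex}

\section{Preliminaries and proof of Theorem~\ref{main}}\label{proofs}

Let $U_m(\Z)\subseteq U_m(\Q)$ be the groups of upper unitriangular
$m\times m$ matrices over $\Z$ and $\Q$, and let $M_m(\Z)$ be the
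additive group of all integer $m\times m$ matrices. The polynomials
\[
\log g=\sum_{k=1}^{m-1}\frac{(-1)^{k-1}}{k}(g-1)^k,
\qquad
\exp x=\sum_{k=0}^{m-1}\frac{x^k}{k!}
\]
are mutually inverse bijections between $U_m(\Q)$ and the strictly upper
triangular rational matrices. We quote the Mal'cev correspondence in the
following standard form; see~\cite{Jen} and~\cite[Chapters 5 and 6]{Seg}.

\begin{itemize}
\item[(A)] An $\mathcal F$-group $G$ can be realized as a subgroup of
some $U_m(\Z)$. Then $L(G)$ is the $\Q$-span of the matrices $\log g$,
$g\in G$, and $G^\Q=\exp L(G)$ is a subgroup of $U_m(\Q)$, the Mal'cev
completion of $G$.
\item[(B)] The rule $\phi=\exp\circ\,\Phi\circ\log$ is a bijection
between the automorphisms $\Phi$ of $L(G)$ and the automorphisms $\phi$
of $G^\Q$. Every injective endomorphism of $G$ is the restriction of an
automorphism of $G^\Q$.
\end{itemize}

\begin{lem}\label{fg}
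A subgroup $H$ of $U_m(\Q)$ whose matrices have a common denominator $d$
is finitely generated.
\end{lem}

\begin{proof}
Let $H_k$ consist of the $h\in H$ with $h_{ij}=0$ for $0<j-i<k$, so that
$H_1=H$ and $H_m=\{1\}$. For $g,h\in H_k$ we have
$(gh)_{i,i+k}=g_{i,i+k}+h_{i,i+k}$. Hence the $k$th superdiagonal is a
homomorphism $H_k\to(\frac1d\Z)^{m-k}$ with kernel $H_{k+1}$. Thus each
$H_k/H_{k+1}$ is finitely generated, and so is $H$.
\end{proof}

\begin{prop}\label{onto}
Let $G\subseteq U_m(\Z)$, $\Phi$ and $\phi$ be as in {\rm (A)} and
{\rm (B)}, and suppose that $\Phi(\log G)\subseteq\log G$. Then
$\phi(G)=G$ if and only if $\det\Phi=\pm1$.
\end{prop}

\begin{proof}
Let $\Lambda$ be the additive group generated by $\log G$. The formulas
for $\log$ and $\exp$ give
\[
\Lambda\subseteq \frac1{m!}\,M_m(\Z),
\qquad
\exp\Lambda\subseteq \frac1{(m!)^m}\,M_m(\Z).
\]
By the first inclusion $\Lambda$ has a finite $\Z$-basis, which is also a
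$\Q$-basis of $L(G)$. Since $\Phi(\Lambda)\subseteq\Lambda$, the matrix
of $\Phi$ in this basis is integral. Therefore $\det\Phi=\pm1$ if and
only if $\Phi(\Lambda)=\Lambda$.

If $\phi(G)=G$, then $\Phi(\log G)=\log G$, and so
$\Phi(\Lambda)=\Lambda$.

Conversely, if $\Phi(\Lambda)=\Lambda$, then all the groups
\[
G\subseteq\phi^{-1}(G)\subseteq\phi^{-2}(G)\subseteq\cdots
\]
lie in $\exp\Lambda$, because
$\log\phi^{-k}(G)=\Phi^{-k}(\log G)\subseteq\Lambda$. Their union is
finitely generated by Lemma~\ref{fg}, so
$\phi^{-k}(G)=\phi^{-k-1}(G)$ for some $k$. Applying $\phi^{k+1}$ gives
$\phi(G)=G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By (B), the injective endomorphisms of $G$ are exactly the restrictions
of the maps $\exp\circ\,\Phi\circ\log$, where $\Phi$ runs over the
automorphisms of $L(G)$ with $\Phi(\log G)\subseteq\log G$. By
Proposition~\ref{onto}, they are all onto if and only if all these $\Phi$
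have determinant $\pm1$.
\end{proof}

\section{Lattices in nilpotent Lie groups}\label{nilmanifolds}

The argument does not depend on the use of matrices. Suppose that $G$ is
given, as in~\cite{Bel}, as a discrete subgroup of $N_G$ with $N_G=KG$
for a compact set $K$. By~\cite[Theorem 2.12]{Rag}, the additive span
$\Lambda$ of $\log G$ is a lattice in the real Lie algebra of $N_G$. If a
subgroup $H$ of $N_G$ satisfies $G\subseteq H\subseteq\exp\Lambda$, then
every coset $hG$, $h\in H$, meets the finite set $K\cap\exp\Lambda$.
Hence $G$ has finite index in $H$, and $H$ is finitely generated. With
this in place of Lemma~\ref{fg}, the rest of the proof of
Proposition~\ref{onto} is unchanged.

In geometric terms, a nontrivial self-covering of the nilmanifold $N_G/G$
induced by $\phi$ produces an infinite ascending chain of lattices
$\phi^{-k}(G)$. If $\det\Phi$ were $\pm1$, the whole chain would be
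confined to the discrete set $\exp\Lambda$, which is impossible.

\small
\begin{thebibliography}{10}

\bibitem{BO} Yu.~Bahturin and A.~Olshanskii, \emph{Nilpotent algebras,
implicit function theorem, and polynomial quasigroups},
arXiv:2208.09527.

\bibitem{Bel} I.~Belegradek, \emph{On co-Hopfian nilpotent groups},
Bull. London Math. Soc. \textbf{35} (2003), 805--811;
arXiv:math/0302220.

\bibitem{Cor} Y.~Cornulier, \emph{Gradings on Lie algebras, systolic
growth, and cohopfian properties of nilpotent groups}, Bull. Soc. Math.
France \textbf{144} (2016), 693--744.

\bibitem{DD} K.~Dekimpe and J.~Der\'e, \emph{Expanding maps and
non-trivial self-covers on infra-nilmanifolds}, arXiv:1407.8106.

\bibitem{Dur} H.~Durham, \emph{Endomorphisms of nilpotent groups of
finite rank}, arXiv:1801.06162.

\bibitem{Jen} S.~A.~Jennings, \emph{The group ring of a class of infinite
nilpotent groups}, Canad. J. Math. \textbf{7} (1955), 169--187.

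\bibitem{Mal} A.~I.~Mal'cev, \emph{On a class of homogeneous spaces},
Izv. Akad. Nauk SSSR Ser. Mat. \textbf{13} (1949), 9--32.

\bibitem{Moe} W.~A.~Moens, \emph{The nilpotency of finite groups with a
fix-point-free automorphism satisfying an identity}, arXiv:1810.04965.

\bibitem{Rag} M.~S.~Raghunathan, \emph{Discrete subgroups of Lie groups},
Springer-Verlag, 1972.

\bibitem{Seg} D.~Segal, \emph{Polycyclic groups}, Cambridge Tracts in
Mathematics, vol.~82, Cambridge University Press, 1983.

\bibitem{Smi} G.~C.~Smith, \emph{Compressibility in nilpotent groups},
Bull. London Math. Soc. \textbf{17} (1985), 453--457.

\end{thebibliography}
\end{document}
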